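\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathcal K}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newenvironment{remark}{\begin{rem}\em}{\end{rem}}
\newenvironment{example}{\begin{exa}\em}{\end{exa}}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\Box$\medskip}

\title{Right divisors of polynomial matrices with prescribed invariant factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
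We characterize, by inequalities on the ranks of constant matrices, the existence of a monic (or column reduced) right divisor of a polynomial matrix with prescribed invariant factors. The inequalities can be tested in polynomial time, and the characterization holds over every field with more elements than the largest prescribed partial multiplicity. In particular, we determine the Jordan forms of the solutions of a unilateral matrix equation. For monic matrices over an algebraically closed field we also determine the divisors whose existence follows from the invariant factors alone. In characteristic different from two, we prove that the degrees $m_1,\dots,m_t$ of the elementary divisors force an $n\times n$ monic matrix of degree $d$, $n,d\ge2$, to have a solvent if and only if $\sum_j\max\{m_j-2,0\}<d$.
\end{abstract}

{\bf AMS:} 15A21, 15A23, 15A24, 15A54, 93B18

\section{Introduction}

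Factoring a polynomial matrix $P(s)=\sum_iP_is^i$ replaces a system of differential or difference equations by a cascade of systems of lower order \cite{GLR,Kai}. The basic case is that of a linear factor: $sI-S$ is a right divisor of $P(s)$ exactly when $S$ is a {\em solvent}, that is, a solution of the unilateral equation $\sum_iP_iS^i=0$. Algebraic Riccati equations \cite{LaRo} and minimal factorizations of transfer matrices \cite{BGKV} raise questions of the same kind. In contrast with the scalar case, a monic complex polynomial matrix may have no solvent.

The existence of divisors has been studied at least since \cite{In,Lo,Roth}, and we only recall the two general answers. In the spectral theory of \cite{GLR}, monic divisors correspond to the invariant subspaces of a companion matrix that are complementary to a fixed subspace (see \cite{CoPe} for regular matrices which are not monic). This parametrizes the divisors, but it does not tell whether such a subspace exists. Kazimirskii \cite{Ka} obtained a criterion for the existence of a monic divisor with given Smith form over $\mathbb C$, later extended to infinite fields (see \cite{Rom} and \cite[Theorem 5.16]{Shc}). It involves a matrix whose entries contain indeterminates, and one has to decide whether certain minors vanish identically. Over arbitrary fields there are results under additional hypotheses, for instance \cite{Pr}.

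A second line of research looks for divisors that are guaranteed by the elementary divisors. A monic complex polynomial matrix is a product of linear factors if its elementary divisors are linear (Markus and Mereutsa \cite{MaMe}) and, more generally, if their degrees are at most two (Krupnik \cite{Kr91,Kr92}). Further classes of factorable matrices are studied in \cite{Sh00,Sh12}. To our knowledge, the lists of degrees that guarantee a solvent have not been determined.

These two lines lead to the following questions.

\begin{problem}\label{prob}
\begin{enumerate}
\item Given $P(s)\in\FF[s]^{m\times n}$, find explicit necessary and sufficient conditions for $P(s)$ to have a monic right divisor with prescribed invariant factors.
\item For monic $P(s)$, determine when the invariant factors of $P(s)$ alone guarantee such a divisor, and when the degrees of its elementary divisors alone guarantee a solvent.
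\end{enumerate}
\end{problem}

The first part is solved in Theorem \ref{main}, with no hypothesis on $P(s)$, and with the column degrees of the divisor prescribed at will. The conditions contain no indeterminates and can be tested in deterministic polynomial time. They also apply to finite fields, under a restriction on the cardinality which is sharp. For diagonalizable solvents they reduce to Rado's theorem on independent transversals \cite{Ra}, and for $P(s)=0$ to Rosenbrock's theorem \cite{Ros}. The second part is solved in Theorem \ref{forced} over algebraically closed fields, and in Theorem \ref{lists} when, in addition, the characteristic is not two. The common tool is a min--max formula for the dimension of a linear image of a sum of cyclic subspaces. Results for left divisors follow by transposition.

Section \ref{prel} fixes the notation and translates divisibility into the language of modules. The min--max formula is proved in Section \ref{minmax}. Section \ref{given} deals with a given matrix: we prescribe one divisor (Subsection \ref{one}), a solvent (Subsection \ref{solv}), a chain of divisors (Subsection \ref{chain}), and a Riccati solution or a minimal factorization (Subsection \ref{ric}). Section \ref{guar} treats the second part of Problem \ref{prob}, and Section \ref{concl} lists some questions that remain.

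\section{Preliminaries}\label{prel}

\subsection{Notation and known results}

Throughout, $\FF$ is a field, $e_1,\dots,e_n$ is the canonical basis of $\FF^n$, and we often omit the variable $s$. Divisors of scalar polynomials are taken monic. {\em Module} means $\FF[s]$-module, and dimensions are taken over $\FF$. For a module $Q$ and a polynomial $\delta$ we put $Q[\delta]=\{y\in Q:\delta y=0\}$. The {\em order} of an element is the monic generator of its annihilator.

Let $\bk=(k_1,\dots,k_n)$ be non negative integers and $|\bk|=\sum k_i$. A matrix $D\in\FF[s]^{n\times n}$ is {\em $\bk$-monic} if the $i$-th column of $D-\diag(s^{k_1},\dots,s^{k_n})$ has degree less than $k_i$ for every $i$. When all the $k_i$ equal $k$, this means that $D$ is monic of degree $k$. Every nonsingular column reduced matrix becomes $\bk$-monic after left multiplication by a constant invertible matrix. We call $D$ a {\em right divisor} of $P$ if $P=CD$ with $C$ polynomial.

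Every nonsingular $G\in\FF[s]^{n\times n}$ can be made row reduced by left multiplication by a unimodular matrix. Its row degrees $\eta_i$ then add up to $\deg\det G$, and for every polynomial row $c$,
\begin{equation}\label{pred}
\deg(cG)=\max_i(\deg c_i+\eta_i)
\end{equation}
(see \cite[Section 6.3]{Kai}). We will also use the next two results. The first is a particular case of Rosenbrock's theorem, and the second is the matroid intersection theorem for vectors.

\begin{lemma}[{\rm\cite[Ch. 5]{Ros}}]\label{exist}
If $\alpha_1\mid\dots\mid\alpha_n$ are monic and $\sum\deg\alpha_i=nd$, there is an $n\times n$ monic matrix of degree $d$ with these invariant factors.
\end{lemma}

\begin{lemma}[{\rm\cite{Ed}}]\label{edm}
Consider two families of vectors indexed by a finite set $E$, and let $r_1(S)$, $r_2(S)$ be the ranks of the subfamilies indexed by $S\subseteq E$. If $r_1(S)+r_2(E\setminus S)\ge c\ge0$ for all $S$, there is $I\subseteq E$ with $|I|=r_1(I)=r_2(I)=c$.
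\end{lemma}

\subsection{The module of a polynomial matrix}

We use the rational models of \cite{Fu}. Let $\KK=\FF(s)/\FF[s]$. An element of $\KK^n$ is represented by a strictly proper vector $y=\sum_{l\ge1}y_ls^{-l}$, and we put $X(y)=y_1$, so that $X(s^{l-1}y)=y_l$. We denote by $X_\bk(y)\in\FF^{|\bk|}$ the list of the first $k_i$ coefficients of the $i$-th entry of $y$, $1\le i\le n$. We write $X_k$ if all the $k_i$ equal $k$; thus $X_1=X$. For $P\in\FF[s]^{m\times n}$ let
$$Q_P=\{y\in\KK^n:Py=0\mbox{ in }\KK^m\}.$$
The space $Q_P[\delta]$ is finite dimensional for every $\delta\neq0$.

If $G$ is nonsingular, then $Q_G=G^{-1}\FF[s]^n/\FF[s]^n$ has dimension $\deg\det G$ and the same nontrivial invariant factors as $G$. Every finite dimensional submodule of $\KK^n$ is of this form. The matrix $G$ is a right divisor of $P$ if and only if $Q_G\subseteq Q_P$. In that case, if $P=CG$, the map $y\mapsto Gy$ induces an isomorphism $Q_P/Q_G\cong Q_C$.

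\begin{lemma}\label{model}
A submodule $M\subseteq\KK^n$ equals $Q_D$ for some $\bk$-monic $D$ if and only if $X_\bk:M\to\FF^{|\bk|}$ is bijective.
\end{lemma}

\begin{proof}
If $D$ is $\bk$-monic, then $\dim Q_D=|\bk|$. If $y\in Q_D$ and $X_\bk(y)=0$, then $Dy$ is both polynomial and strictly proper, so $y=0$.

Conversely, let $X_\bk$ be bijective on $M$. On $M$, the coefficient of $s^{-k_i-1}$ in the $i$-th entry of $y$ is a linear function of $X_\bk(y)$. These $n$ relations say that $X(Dy)=0$ for all $y\in M$, for some $\bk$-monic $D$. Replacing $y$ by $s^ly$, $l\ge0$, we get $M\subseteq Q_D$, and the dimensions agree.
\end{proof}

\subsection{Standard pairs}\label{std}

Let $Q$ be a finite dimensional module. We call a linear map $Y:Q\to V$ {\em standard of degree $d$} if $y\mapsto(Y(y),Y(sy),\dots,Y(s^{d-1}y))$ is a bijection from $Q$ onto $V^d$. This is the notion of standard pair of \cite{GLR}.

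\begin{lemma}\label{stand}
\begin{enumerate}
\item If $P$ is monic of degree $d$, then $X:Q_P\to\FF^n$ is standard of degree $d$, and
\begin{equation}\label{dens}
\dim N\le d\dim X(N)\quad\mbox{for every submodule }N\subseteq Q_P.
\end{equation}
\item If $Y:Q\to\FF^n$ is standard of degree $d$, there are a monic $P$ of degree $d$ and an isomorphism $\iota:Q\to Q_P$ with $X\iota=Y$.
\item Let $0=N_0\subseteq\dots\subseteq N_r=Q$ be submodules, $V=V_1\oplus\dots\oplus V_r$, and $Y(N_i)\subseteq V_1\oplus\dots\oplus V_i$ for all $i$. If the induced maps $N_i/N_{i-1}\to V_i$ are standard of degree $d$, so is $Y$.
\item If $\dim Q=d$, a linear form which vanishes on no nonzero submodule of $Q$ is standard of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from Lemma \ref{model} and the inclusion $X_d(N)\subseteq X(N)^d$. For item 2, the map $\iota(y)=\sum_{l\ge1}Y(s^{l-1}y)s^{-l}$ is a homomorphism into $\KK^n$ and $X_d\iota$ is bijective, so Lemma \ref{model} applies. In item 3 the map $Q\to V^d$ is block triangular with bijective diagonal blocks. In item 4 its kernel is a submodule, by the Cayley--Hamilton theorem.
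\end{proof}

Our examples will be built as follows. Take distinct $\lambda_1,\dots,\lambda_t\in\FF$, and let $Q$ have a basis of {\em cells} $z_{jl}$, $1\le l\le m_j$, with $(s-\lambda_j)z_{jl}=z_{j,l-1}$ and $z_{j0}=0$. The cells with the same $j$ form a {\em chain}. Since the $\lambda_j$ are distinct, the submodules of $Q$ are exactly the spans of initial segments of the chains. Assign to each cell a {\em level}, nondecreasing along each chain, and let $Y$ send the cells of level $i$ into $V_i$. The cells of level at most $i$ span a submodule $N_i$ as in item 3. If $V_i$ is a line, and level $i$ consists of $d$ cells which are all sent to one generator of $V_i$, then $N_i/N_{i-1}\to V_i$ is standard of degree $d$ by item 4.

\section{A min--max formula for sums of cyclic modules}\label{minmax}

In this section $W_1,\dots,W_t$ are finite dimensional submodules of a module $Q$, the monic polynomials $\delta_j$ satisfy $\delta_jW_j=0$, and $Y:Q\to V$ is a linear map into a finite dimensional space. For $f=(f_1,\dots,f_t)$ with $f_j\mid\delta_j$ we put
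$$\Phi(f)=\sum_{j=1}^t\deg f_j+\dim Y\Big(\sum_{j=1}^tf_jW_j\Big).$$
The hypothesis on the field will be
\begin{equation}\label{field}
\mbox{every irreducible factor of every $\delta_j$ has multiplicity less than }|\FF|.
\end{equation}
It is void if $\FF$ is infinite or if the $\delta_j$ are squarefree.

We begin with a technical lemma, which adapts the deletion argument for Rado's theorem (see \cite{We}).

\begin{lemma}\label{delete}
Let $\FF$ be algebraically closed, let $\delta_1$ be a power of $p=s-\lambda$, and assume that $\Phi(f)\ge\rho$ for all $f$. If $W_1$ is not cyclic, it can be replaced by a proper submodule in such a way that all these inequalities still hold.
\end{lemma}

\begin{proof}
We have $\dim W_1/pW_1\ge2$. Hence infinitely many hyperplanes of $W_1$ contain $pW_1$, and all of them are submodules. Suppose that each of them violates some inequality. Then there are two such hyperplanes $W'\neq W''$, and tuples $f'$, $f''$ with $f_1'=f_1''=f_1$, such that
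$$\sum_j\deg f_j'+\dim Y(U')\le\rho-1,\qquad\sum_j\deg f_j''+\dim Y(U'')\le\rho-1,$$
where $U'=f_1W'+\sum_{j>1}f_j'W_j$ and $U''=f_1W''+\sum_{j>1}f_j''W_j$. Here $f_1\ne\delta_1$, for otherwise the first inequality would read $\Phi(f')<\rho$. Define
$$g_1=f_1,\quad h_1=pf_1,\qquad g_j=\gcd(f_j',f_j''),\quad h_j=\lcm(f_j',f_j'')\quad(j>1).$$
Since $W'+W''=W_1$ and $W'\cap W''\supseteq pW_1$, we have $U'+U''=\sum g_jW_j$ and $U'\cap U''\supseteq\sum h_jW_j$. Moreover,
$$\dim Y(U')+\dim Y(U'')\ge\dim Y(U'+U'')+\dim Y(U'\cap U'').$$
Adding the two violated inequalities gives $2\rho-2\ge\Phi(g)+\Phi(h)-1\ge2\rho-1$, a contradiction.
\end{proof}

\begin{theorem}\label{formula}
If (\ref{field}) holds, then
\begin{equation}\label{mm}
\max_{w_j\in W_j}\ \dim Y\Big(\sum_{j=1}^t\FF[s]w_j\Big)=\min_f\Phi(f).
\end{equation}
The inequality $\le$ holds over every field.
\end{theorem}

\begin{proof}
The inequality $\le$ holds because $f_j\FF[s]w_j\subseteq f_jW_j$ has codimension at most $\deg f_j$ in $\FF[s]w_j$. Neither side of (\ref{mm}) changes if each pair $(W_j,\delta_j)$ is replaced by its primary components. So we may assume that $\delta_j=p_j^{\mu_j}$ with $p_j$ irreducible.

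{\em Step 1: $\FF$ algebraically closed.} Let $\rho=\min\Phi$. Applying Lemma \ref{delete} repeatedly, to each index, we reach cyclic submodules $\FF[s]w_j\subseteq W_j$ which still satisfy all the inequalities. The one with $f=(1,\dots,1)$ is $\dim Y(\sum\FF[s]w_j)\ge\rho$.

Now let $\FF$ be arbitrary. We use bars for the extension of scalars to the algebraic closure $\bar\FF$, and let $\bar\rho$ be the common value of both sides of (\ref{mm}) over $\bar\FF$.

{\em Step 2: the value $\bar\rho$ is attained by vectors $w_j\in W_j$.} The dimension in question is the rank of a matrix whose entries are linear in the $w_j$. If $\FF$ is infinite, a nonzero minor of order $\bar\rho$ does not vanish at all the points over $\FF$.

Let $|\FF|=q$. Let $\nu_j=\deg p_j$, let $\lambda_j$ be a root of $p_j$, and let $L_j=\FF(\lambda_j)$. The Frobenius map $\sigma$ acts on the scalars of $\bar W_j$ and commutes with $s$. Choose a basis $(v_{jl})_l$ of $\bar W_j[(s-\lambda_j)^{\mu_j}]$ inside $W_j\otimes L_j$. The vectors $\sigma^iv_{jl}$, $0\le i<\nu_j$, form a basis of $\bar W_j$. Write
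$$w_j=\sum_{i=0}^{\nu_j-1}w_{ji},\qquad w_{ji}=\sum_l\zeta_{jli}\,\sigma^iv_{jl}.$$
The $w_{ji}$ are the primary components of $w_j$. Hence $\bar Y(\sum\bar\FF[s]w_j)$ is spanned by the vectors $\bar Y(s^aw_{ji})$, $0\le a<\mu_j$. Some minor of order $\bar\rho$ of the matrix with these columns is a nonzero polynomial $\Delta$, whose degree in $\zeta_{jli}$ is at most $\mu_j\le q-1$.

Substitute $\zeta_{jli}=\zeta_{jl}^{q^i}$. By the uniqueness of expansions in base $q$, distinct monomials of $\Delta$ remain distinct. We get a nonzero polynomial of degree less than $q^{\nu_j}=|L_j|$ in each $\zeta_{jl}$, so it is nonzero for some values $\zeta_{jl}\in L_j$. The corresponding $w_j$ are fixed by $\sigma$, and therefore lie in $W_j$.

{\em Step 3: $\Phi(f)=\bar\rho$ for some $f$ over $\FF$.} Fix the $w_j$ of Step 2. Consider the ring $\Lambda=\prod_j\FF[s]/(\delta_j)$ and the linear map $b:\Lambda\to V$, $b(a)=Y(\sum a_jw_j)$, which has rank $\bar\rho$. The ideals $I$ of $\Lambda$ correspond to the tuples $f$. Put $Y_I=Y(\sum f_jW_j)\supseteq b(I)$. Then
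$$\Phi(f)=\dim\Lambda/I+\dim Y_I\ge\dim\Lambda/I+\dim b(I)\ge\rank b,$$
with equality throughout if and only if $Y_I=b(I)$ and $\ker b\subseteq I$. By Step 1, some ideal $J$ of $\bar\Lambda$ has these two properties over $\bar\FF$. Take $I=J\cap\Lambda$, which contains $\ker b$. A vector of $Y_I$ lies in $\bar b(J)\cap V$, so it equals $b(a)$ for some $a\in\Lambda$. As $\ker\bar b\subseteq J$, we have $a\in J$, hence $a\in I$. Thus $Y_I=b(I)$.
\end{proof}

\begin{remark}
Theorem \ref{formula} says that the maximal rank in a certain space of matrices is certified by a shrunk subspace. This property is false for general spaces, and it is well known for spaces spanned by matrices of rank one \cite{Lov}. The equality test of Step 3 is the usual one in that theory (see \cite{IKQS}).
\end{remark}

Let $R=\bigoplus_j\FF[s]\xi_j$ with $\xi_j$ of order $\delta_j$. A submodule of $R$ is {\em diagonal} if it has the form $N=\bigoplus_j\FF[s]f_j\xi_j$ with $f_j\mid\delta_j$. If the spaces $Q[\delta_j]$ are finite dimensional, we put
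$$N^Q=\sum_{\varphi\in\Hom(R,Q)}\varphi(N)=\sum_jf_jQ[\delta_j].$$

\begin{corollary}\label{hom}
Assume (\ref{field}). For every diagonal $N\subseteq R$,
$$\max_{\varphi\in\Hom(R,Q)}\dim Y\varphi(N)=\min_{N'}\big(\dim N/N'+\dim Y(N'^{\,Q})\big),$$
where $N'$ runs over the diagonal submodules contained in $N$. In particular, $Y\varphi$ is injective for some $\varphi$ if and only if $\dim Y(N^Q)\ge\dim N$ for every diagonal $N$.
\end{corollary}

\begin{proof}
The vectors $\varphi(f_j\xi_j)$ range independently over the modules $W_j=f_jQ[\delta_j]$, which are annihilated by $\delta_j/f_j$. Apply Theorem \ref{formula}.
\end{proof}

\section{Divisors of a given polynomial matrix}\label{given}

\subsection{Prescription of the invariant factors and the column degrees}\label{one}

For $g\mid\delta$ define the following submodule of $Q_P$:
$$Q_P(\delta,g)=\frac\delta g\,Q_P[\delta]=\Big\{\frac wg:\ w\in\FF[s]^n,\ Pw\equiv0\bmod\delta\Big\}.$$
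It is computed by solving a linear system over $\FF$. In the next theorem the $\delta_j$ may be the prescribed invariant factors or the prescribed elementary divisors.

\begin{theorem}\label{main}
Let $P\in\FF[s]^{m\times n}$ and $\bk=(k_1,\dots,k_n)$. Let $\delta_1,\dots,\delta_t$ be monic polynomials satisfying (\ref{field}) and $\sum\deg\delta_j=|\bk|$. There exists a $\bk$-monic right divisor of $P$ with the same nontrivial invariant factors as $\diag(\delta_1,\dots,\delta_t)$ if and only if
\begin{equation}\label{crit}
\dim X_\bk\Big(\sum_{j=1}^tQ_P(\delta_j,g_j)\Big)\ge\sum_{j=1}^t\deg g_j\quad\mbox{whenever }g_1\mid\delta_1,\dots,g_t\mid\delta_t.
\end{equation}
The necessity holds without (\ref{field}).
\end{theorem}

\begin{proof}
Let $R=\bigoplus\FF[s]\xi_j$ with $\xi_j$ of order $\delta_j$, so that $\dim R=|\bk|$. By Lemma \ref{model}, the divisor exists if and only if $X_\bk$ is bijective on some submodule of $Q_P$ isomorphic to $R$. This means that $X_\bk\varphi$ is injective for some $\varphi\in\Hom(R,Q_P)$. The diagonal submodule $N=\bigoplus\FF[s](\delta_j/g_j)\xi_j$ has dimension $\sum\deg g_j$, and $N^{Q_P}=\sum Q_P(\delta_j,g_j)$. The result follows from Corollary \ref{hom}. The necessity only uses $\varphi(N)\subseteq N^{Q_P}$.
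\end{proof}

\begin{remark}
\begin{enumerate}
\item Suppose that the elementary divisors $\delta_j=p_j^{\mu_j}$ are given, and write $g_j=p_j^{l_j}$. Since $Q_P(\delta_j,g_j)$ increases with $l_j$, the difference between the two sides of (\ref{crit}) is an integer valued submodular function of $(l_1,\dots,l_t)$. Each value is obtained by Gaussian elimination. A submodular function on a product of chains can be minimized in polynomial time \cite{Schr}. Hence (\ref{crit}) can be tested deterministically with polynomially many operations.
\item If $P=0$, the left side of (\ref{crit}) is $\sum_i\min\{k_i,\deg g\}$, where $g=\lcm(g_1,\dots,g_t)$. For invariant factors $\delta_1\mid\dots\mid\delta_n$ the conditions become $\sum_i\min\{k_i,\deg g\}\ge\sum_j\deg\gcd(g,\delta_j)$ for all $g\mid\delta_n$. This is a form of Rosenbrock's majorization of $\bk$ by the degrees of the $\delta_j$.
\end{enumerate}
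\end{remark}

Over every finite field, the sufficiency can fail as soon as a multiplicity equals $|\FF|$.

\begin{example}
Let $\FF=\{c_0=0,c_1,\dots,c_{q-1}\}$, let $p$ be a monic irreducible quadratic, and take $n=2q$, $\bk=(1,\dots,1)$, $t=1$ and $\delta=p^q$. Let $P$ be the matrix that sends $w=(a_0,b_0,\dots,a_{q-1},b_{q-1})^T$ to the vector with entries
$$a_i-p^ia_0,\qquad b_i-p^i(c_isa_0+b_0),\qquad1\le i\le q-1.$$
The divisor exists if and only if $X(\FF[s]w/\delta)=\FF^n$ for some $w$ with $Pw\equiv0\bmod\delta$. This equality means that the entries of $w$ are linearly independent modulo $\delta$.

Let $\theta,a,b$ be the classes of $s,a_0,b_0$ in the field $\FF[s]/(p)=\FF\oplus\FF\theta$. The expansions of the entries of $w$ in powers of $p$ form a block triangular matrix with $2\times2$ diagonal blocks. It is invertible if and only if $a\ne0$ and $b/a+c_i\theta\notin\FF$ for all $0\le i\le q-1$, which is impossible. Over the field $\FF(\tau)$, with $\tau$ transcendental, the choice $a=1$, $b=\tau\theta$ works. So the divisor exists over $\FF(\tau)$. Therefore (\ref{crit}) holds over $\FF(\tau)$, and hence over $\FF$.
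\end{example}

\subsection{Prescription of the Jordan form of a solvent}\label{solv}

Let $\lambda\in\FF$ and $1\le l\le\mu$. Consider the Jordan chains $x_0,\dots,x_{\mu-1}\in\FF^n$ of $P$ at $\lambda$, where $x_0=0$ is allowed; that is, the solutions of
$$P(s)\sum_{i=0}^{\mu-1}x_i(s-\lambda)^i\equiv0\mod(s-\lambda)^\mu.$$
Let $\mathcal X(\lambda,\mu,l)$ be the space formed by their vectors $x_{l-1}$, and put $\mathcal X(\lambda,\mu,0)=0$. This space is the image under $X$ of $Q_P((s-\lambda)^\mu,(s-\lambda)^l)$. Thus Theorem \ref{main} with $\bk=(1,\dots,1)$ gives the next result.

\begin{corollary}\label{solvent}
Let $J\in\FF^{n\times n}$ be a Jordan matrix with blocks of sizes $\mu_j<|\FF|$ and eigenvalues $\lambda_j$, $1\le j\le t$. The equation $\sum_iP_iS^i=0$ has a solution similar to $J$ if and only if
$$\dim\sum_{j=1}^t\mathcal X(\lambda_j,\mu_j,l_j)\ge\sum_{j=1}^tl_j\quad\mbox{whenever }0\le l_j\le\mu_j.$$
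\end{corollary}

If $P$ is square and nonsingular, only finitely many $J$ are candidates. Unless P${}={}$NP, the search for $J$ cannot be done efficiently in general.

\begin{proposition}
It is NP-hard to decide whether $S^2+P_1S+P_0=0$, with $P_0,P_1$ rational, has a complex solution.
\end{proposition}

\begin{proof}
Given $a$ Boolean variables and $b$ quadruples of them, it is NP-complete to decide whether some assignment makes exactly two entries of each quadruple true (Schaefer's dichotomy theorem \cite{Scha}). We use the construction of Subsection \ref{std}, with distinct integers $\lambda_j$ and $2a+b$ levels.

The $i$-th variable gives two chains $T_i$ and $F_i$. Both begin with a cell of level $i$ and end with a cell of level $a+b+i$. The chain $F_i$ has no other cells. The chain $T_i$ has one cell of level $a+c$ for each occurrence of the variable in the $c$-th quadruple.

For a level with two cells, $V_i$ is a line and $Y$ sends both cells to a generator. For a level with four cells, $V_i$ is a plane. We send the cells to pairwise independent vectors such that $N_i/N_{i-1}\to V_i$ is standard of degree $2$. This requires the non vanishing of a polynomial of degree at most $16$ in eight coordinates. The polynomial is nonzero by Lemmas \ref{exist} and \ref{stand}, because $N_i/N_{i-1}$ is cyclic. So the coordinates can be found in $\{0,\dots,16\}$. By Lemma \ref{stand} we obtain a rational monic quadratic $P$, computable in polynomial time.

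By Lemma \ref{model}, $P$ has a complex solvent if and only if some union of initial segments contains exactly half of the cells of each level. The levels $i$ and $a+b+i$ force one of $T_i$, $F_i$ to be taken entirely and the other to be omitted. The remaining levels then express the constraints.
\end{proof}

\subsection{Prescription of a chain of divisors}\label{chain}

For $1\le i\le r$, let $\bk^i$ be an $n$-tuple, and let $R_i$ be a module of dimension $|\bk^i|$ with a fixed decomposition into cyclic modules. Put $R_{r+1}=Q_P$. For a diagonal $N\subseteq R_i$ write $N^+=N^{R_{i+1}}$; this submodule is diagonal if $i<r$.

\begin{theorem}
Let $\FF$ be infinite and $P\in\FF[s]^{m\times n}$. There exist $\bk^i$-monic matrices $D_i$ with $Q_{D_i}\cong R_i$, such that each term of $D_1,\dots,D_r,P$ is a right divisor of the next one, if and only if
$$\dim X_{\bk^i}(N_r^+)+\sum_{l=i}^{r-1}\dim N_l^+/N_{l+1}\ge\dim N_i$$
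for $1\le i\le r$ and all diagonal $N_l\subseteq R_l$, $i\le l\le r$, with $N_{l+1}\subseteq N_l^+$.
\end{theorem}

\begin{proof}
By Lemma \ref{model}, the $D_i$ exist if and only if there are $\varphi_l\in\Hom(R_l,R_{l+1})$ such that all the maps $X_{\bk^i}\varphi_r\cdots\varphi_i$ are injective. Each injectivity condition is Zariski open and $\FF$ is infinite, so we may treat each $i$ separately.

For a diagonal $N\subseteq R_l$, $l\ge i$, let $\rho_l(N)$ be the maximal dimension of $X_{\bk^i}\varphi_r\cdots\varphi_l(N)$. For $N\subseteq Q_P$ put $\rho_{r+1}(N)=\dim X_{\bk^i}(N)$. A single choice of $\varphi_{l+1},\dots,\varphi_r$ attains $\rho_{l+1}$ on all the finitely many submodules $N'^{\,+}$ with $N'\subseteq R_l$ diagonal. Hence, by Corollary \ref{hom},
$$\rho_l(N)=\min_{N'\subseteq N}\big(\dim N/N'+\rho_{l+1}(N'^{\,+})\big).$$
Iterating this identity, the condition $\rho_i(R_i)=\dim R_i$ becomes the stated inequalities.
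\end{proof}

For $P$ monic of degree $d$, $r=d-1$ and $\bk^i=(i,\dots,i)$, this characterizes the factorizations into linear factors whose partial products have prescribed Smith forms.

\subsection{Riccati equations and minimal factorizations}\label{ric}

For a square matrix $A$ and $g\mid\delta$, put $K_A(\delta,g)=(\delta/g)(A)\ker\delta(A)$. Let $T(s)=I+C(sI-A)^{-1}B$ be a minimal realization of order $\nu$ over $\mathbb C$, and let $A^\times=A-BC$. By \cite{BGKV}, the minimal factorizations $T=T_1T_2$ with $T_i(\infty)=I$ correspond to the decompositions $\mathbb C^\nu=M\oplus M^\times$ with $AM\subseteq M$ and $A^\times M^\times\subseteq M^\times$. The partial multiplicities of the poles of $T_1$ are those of $A|_M$, and the partial multiplicities of the zeros of $T_2$ are those of $A^\times|_{M^\times}$.

\begin{corollary}
Let $\FF=\mathbb C$, and let the $\delta_j$, $\delta_j'$ be powers of monic linear polynomials.
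\begin{enumerate}
\item Let $H=\left[\begin{smallmatrix}H_{11}&H_{12}\\H_{21}&H_{22}\end{smallmatrix}\right]$ be square, with $H_{11}$ of size $n\times n$, and $\sum\deg\delta_j=n$. The equation $ZH_{12}Z+ZH_{11}-H_{22}Z=H_{21}$ has a solution such that $H_{11}+H_{12}Z$ has elementary divisors $\delta_j$ if and only if, for all $g_j\mid\delta_j$,
$$\dim\,[\,I_n\ \ 0\,]\sum_jK_H(\delta_j,g_j)\ge\sum_j\deg g_j.$$
\item Let $\sum\deg\delta_j+\sum\deg\delta_j'=\nu$. There is a minimal factorization $T=T_1T_2$ in which the $\delta_j$ give the poles of $T_1$ and the $\delta_j'$ give the zeros of $T_2$, with their partial multiplicities, if and only if, for all $g_j\mid\delta_j$ and $g_j'\mid\delta_j'$,
$$\dim\Big(\sum_jK_A(\delta_j,g_j)+\sum_jK_{A^\times}(\delta_j',g_j')\Big)\ge\sum_j\deg g_j+\sum_j\deg g_j'.$$
\end{enumerate}
\end{corollary}

\begin{proof}
In item 1, $Z$ is a solution exactly when its graph is $H$-invariant, and then $H$ acts on the graph as $H_{11}+H_{12}Z$. Apply Corollary \ref{hom} with $s$ acting as $H$ and $Y=[\,I_n\ \ 0\,]$.

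In item 2, let $s$ act on $\mathbb C^\nu\oplus\mathbb C^\nu$ as $A\oplus A^\times$, and let $Y(x,x')=x+x'$. Apply Theorem \ref{formula} to the submodules $\ker\delta_j(A)\oplus0$ and $0\oplus\ker\delta_j'(A^\times)$. The maximum is $\nu$ exactly when the cyclic subspaces can be chosen with the prescribed orders and with direct sum $\mathbb C^\nu$.
\end{proof}

\section{Divisors guaranteed by the invariant factors}\label{guar}

In this section $\FF$ is algebraically closed and $P$ is an $n\times n$ monic matrix of degree $d$.

\subsection{Divisors with prescribed invariant factors}

Let $\alpha_1\mid\dots\mid\alpha_n$ be monic with $\sum\deg\alpha_i=nd$, and let $1\le k\le d$. We need the least value that the left side of (\ref{crit}) can take when $P$ has these invariant factors. Given divisors $h_i\mid\alpha_i$, put $c_i=\alpha_i/h_i$ and, for $0\le u\le n$,
\begin{equation}\label{ab}
a_u=\sum_{i=1}^{n-u}\deg h_i,\qquad b_u=\sum_{i=1}^n\deg h_i+\sum_{i=1}^u\deg c_i-du.
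\end{equation}

\begin{lemma}\label{least}
Assume that $h_1\mid\dots\mid h_n$ and $c_1\mid\dots\mid c_n$. Let $Q=\bigoplus\FF[s]\xi_i$ with $\xi_i$ of order $\alpha_i$, and let $H=\bigoplus\FF[s]c_i\xi_i$. The minimum of $\dim X_k(\iota H)$, over all monic $P$ of degree $d$ and all isomorphisms $\iota:Q\to Q_P$, equals
$$\min_{0\le u\le n}\big(ku+\max\{a_u,b_u\}\big).$$
\end{lemma}

\begin{proof}
Given $P$ and $\iota$, write $\iota H=Q_G$ with $G$ row reduced, of row degrees $\eta_1\ge\dots\ge\eta_n$, and $P=CG$. The invariant factors of $G$ are the $h_i$, and those of $C$ are the $c_i$.

The linear forms on $\FF^{kn}$ correspond to the polynomial rows $\omega$ of degree less than $k$, through $X_k(y)\mapsto X(\omega y)$. Such a form vanishes on $X_k(Q_G)$ exactly when $\omega G^{-1}$ is polynomial. By (\ref{pred}), these rows form a space of dimension $\sum\max\{k-\eta_i,0\}$. Therefore, if $u$ is the number of indices with $\eta_i>k$,
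$$\dim X_k(\iota H)=ku+\sum_{i>u}\eta_i.$$
The last $n-u$ rows of $G$ have a nonzero maximal minor, which is a multiple of $h_1\cdots h_{n-u}$. Thus $\sum_{i>u}\eta_i\ge a_u$. By (\ref{pred}), the $i$-th column of $C$ has degree at most $d-\eta_i$. The first $u$ columns have a nonzero maximal minor, which is a multiple of $c_1\cdots c_u$. Thus $\sum_{i\le u}\deg c_i\le du-\sum_{i\le u}\eta_i$, that is, $\sum_{i>u}\eta_i\ge b_u$. This proves the lower bound.

Conversely, fix $u$. Let $\nu=\min\{u,n-u\}$, and put $i'=i+n-\nu$ for $1\le i\le\nu$. Let $E=\{\nu+1,\dots,n-\nu\}$ if $u>\nu$, and $E=\emptyset$ otherwise. The set $E$ together with $1,\dots,\nu$ gives the $u$ smallest indices, and together with $1',\dots,\nu'$ it gives the $u$ largest ones. Given polynomials $\alpha_i\mid\beta_i\mid\alpha_{i'}$, let $N$ be generated by the $u$ elements
$$y_i=\xi_i+\frac{\alpha_{i'}}{\beta_i}\,\xi_{i'}\quad(1\le i\le\nu),\qquad\xi_i\quad(i\in E).$$
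Then $Q/N$ is generated by $n-u$ elements, and $\dim N=\sum\deg\beta_i+\sum_{i\in E}\deg\alpha_i$.

Start with $\beta_i=\alpha_i$ and multiply by one linear factor at a time, first until $\beta_i=c_ih_{i'}$ for all $i$, and then until $\beta_i=\alpha_{i'}$ for all $i$. At the beginning $\dim N\le du$, and at the end $\dim N\ge du$. Stop when $\dim N=du$. The order of $y_i$ modulo $H$ is the least common multiple of $c_i$ and $c_{i'}/\gcd(c_{i'},\alpha_{i'}/\beta_i)$. There are two cases.
\begin{itemize}
\item If $\beta_i\mid c_ih_{i'}$ for all $i$, this order is $c_i$. Hence $\dim(N\cap H)=du-\sum_{i\le u}\deg c_i$, and $\dim H/(N\cap H)=b_u$.
\item If $c_ih_{i'}\mid\beta_i$ for all $i$, this order is $\beta_i/h_{i'}$. Hence $\dim(N\cap H)=\sum_{i>n-u}\deg h_i$, and $\dim H/(N\cap H)=a_u$.
\end{itemize}

By Lemmas \ref{exist} and \ref{stand}, there are standard maps $Y':N\to\FF^u$ and $Y'':Q/N\to\FF^{n-u}$ of degree $d$. Extend $Y'$ linearly to $Q$. By Lemma \ref{stand}, the map $Y=(Y',Y'')$ is standard, and it provides $P$ and $\iota$ with $X(\iota N)\subseteq\FF^u\oplus0$. Consequently,
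$$\dim X_k(\iota H)\le\dim X_k(\iota N)+\dim H/(N\cap H)\le ku+\max\{a_u,b_u\},$$
as required.
\end{proof}

\begin{theorem}\label{forced}
Let $\delta_1\mid\dots\mid\delta_n$ be monic with $\sum\deg\delta_j=nk$. Every monic matrix of degree $d$ with invariant factors $\alpha_1,\dots,\alpha_n$ has a monic right divisor of degree $k$ with invariant factors $\delta_1,\dots,\delta_n$ if and only if
$$\sum_{j=1}^n\deg g_j\le ku+\max\{a_u,b_u\}$$
for all $g_j\mid\delta_j$ and $0\le u\le n$, where $a_u$ and $b_u$ are given by (\ref{ab}) with
$$h_i=\lcm_{1\le j\le n}\frac{\gcd(\alpha_i,\delta_j)}{\gcd(\alpha_i,\delta_j/g_j)},\qquad1\le i\le n.$$
\end{theorem}

\begin{proof}
With $Q$ as in Lemma \ref{least}, the submodule $H=\sum_j(\delta_j/g_j)Q[\delta_j]$ equals $\bigoplus\FF[s]c_i\xi_i$. Every isomorphism $Q\to Q_P$ maps it onto $\sum_jQ_P(\delta_j,g_j)$. If a linear factor has multiplicities $x$, $\mu_j$ and $\mu_j'\le\mu_j$ in $\alpha_i$, $\delta_j$ and $\delta_j/g_j$, its multiplicity in $h_i$ is $\max_j(\min\{x,\mu_j\}-\min\{x,\mu_j'\})$. This function of $x$ increases by $0$ or $1$ when $x$ increases by $1$. Hence both the $h_i$ and the $c_i$ form divisibility chains. By Lemma \ref{least}, the stated inequalities hold if and only if (\ref{crit}) holds for every $P$. Apply Theorem \ref{main}.
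\end{proof}

For example, every $3\times3$ monic quadratic with invariant factors $1,s^2,s^4$ has a solvent similar to the nilpotent Jordan block of size $3$. For $g_3=s,s^2,s^3$ the triples $(h_1,h_2,h_3)$ are $(1,1,s)$, $(1,s,s^2)$ and $(1,s^2,s^3)$, and the inequalities are checked at once.

\subsection{Solvents and linear factors}

If the elementary divisors of a module $Q$ have degrees $m_1,\dots,m_t$, we define its {\em excess} as $\varepsilon(Q)=\sum_j\max\{m_j-2,0\}$. The next theorem shows that a small excess guarantees a solvent. Any groups of $d$ identical elementary divisors may be discarded before the excess is computed.

\begin{theorem}\label{suff}
Let $d\ge2$ and $Q_P=R^d\oplus Q'$, where $R$ or $Q'$ may be zero.
\begin{enumerate}
\item If $\varepsilon(Q')<d$, then $P$ has a solvent.
\item If $\varepsilon(Q')\le1$, then $P=(sI-S_d)\cdots(sI-S_1)$ for some constant matrices $S_i$. If $Q'=0$, they can be chosen similar to each other.
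\end{enumerate}
\end{theorem}

\begin{proof}
Fix a Jordan basis of $Q'$, with chains of lengths $m_1,\dots,m_t$. Let $\mathcal N$ be the finite set of submodules spanned by initial segments of these chains. Put $n'=n-\dim R$, so that $\dim Q'=dn'$.

Let $N\in\mathcal N$, and let $N'$ be a diagonal submodule of $R$ for a fixed cyclic decomposition. Since $N'^{\,R^d}\supseteq(N')^d$, inequality (\ref{dens}) gives
$$\dim X(N'^{\,R^d}+N)\ge\dim N'+\frac{\dim N}d.$$
By Corollary \ref{hom}, applied to $X$ followed by the projection onto $\FF^n/X(N)$, some $\varphi\in\Hom(R,R^d)$ satisfies
\begin{equation}\label{gen}
\dim X(\varphi R+N)\ge\dim R+\frac{\dim N}d.
\end{equation}
This is a Zariski open condition. So we can choose $\varphi$ satisfying (\ref{gen}) for all $N\in\mathcal N$, and such that its first component is an automorphism of $R$. Then $R^d/\varphi R\cong R^{d-1}$, and the case $N=0$ shows that $X\varphi$ is injective. Let $Y:Q'\to V=\FF^n/X(\varphi R)$ be the map induced by $X$. We have $\dim V=n'$ and
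\begin{equation}\label{dens2}
\dim N\le d\dim Y(N),\qquad N\in\mathcal N.
\end{equation}

Let $x_j$ be the image under $Y$ of the first vector of the $j$-th chain. For $j\in E=\{j:m_j\ge2\}$, let $y_j$ be the image of the second vector. Let $V_0$ be the span of all the $x_j$. For $S\subseteq E$, let $r_1(S)$ be the rank of $(x_j)_{j\in S}$, and $r_2(S)$ the rank of $(y_j)_{j\in S}$ modulo $V_0$. Apply (\ref{dens2}) to the span of the first vectors of the chains in $S$. Apply it also to the span of all the first vectors and the second vectors of the chains in $E\setminus S$. We get
$$|S|\le d\,r_1(S),\qquad t+|E\setminus S|\le d\,(\dim V_0+r_2(E\setminus S)).$$
Now $t+|E|=\sum\min\{m_j,2\}=dn'-\varepsilon(Q')>d(n'-1)$. Adding the two inequalities,
$$r_1(S)+r_2(E\setminus S)\ge n'-\dim V_0.$$

By Lemma \ref{edm} there is $I\subseteq E$ such that $(x_j)_{j\in I}$ is independent and $(y_j)_{j\in I}$ is a basis of $V/V_0$. Extend the first family to a basis $(x_j)_{j\in I'}$ of $V_0$. The first vectors of the chains in $I'$ and the second vectors of the chains in $I$ span a submodule $M'\in\mathcal N$, on which $Y$ is bijective. Hence $X$ is bijective on $\varphi R\oplus M'$. By Lemma \ref{model}, $P=C(sI-S_1)$ with $Q_{sI-S_1}\cong R\oplus M'$. This proves item 1.

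The matrix $C$ is monic of degree $d-1$, with $Q_C\cong R^{d-1}\oplus Q'/M'$ and $\varepsilon(Q'/M')\le\varepsilon(Q')$. Item 2 follows by induction on $d$.
\end{proof}

For $R=0$, item 2 is Krupnik's theorem when the excess is $0$. When it is $1$, the statement belongs to the subject of \cite{Sh00,Sh12}, and we do not claim it as new. We now show that the bound in item 1 is exact for every list of degrees.

\begin{theorem}\label{lists}
Let $\FF$ have characteristic different from $2$, let $n,d\ge2$, and let $m_1,\dots,m_t$ be positive integers with sum $nd$. Every $n\times n$ monic matrix of degree $d$ whose elementary divisors have degrees $m_1,\dots,m_t$ has a solvent if and only if
$$\sum_{j=1}^t\max\{m_j-2,0\}<d.$$
\end{theorem}

\begin{proof}
The sufficiency is in Theorem \ref{suff}. Assume that the sum is at least $d$. Choose a set of indices $J$ and integers $1\le q_j\le m_j-2$, $j\in J$, with sum $d$, such that $q_j=m_j-2$ for all $j\in J$ except possibly one, $j_0$. Take chains of lengths $m_j$ as in Subsection \ref{std}.

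We will construct a standard map $Y:Q\to\FF^n$ of degree $d$ with the following properties. The last $q_j$ cells of each chain $j\in J$ have level $n$ and are sent to $e_n$. All the other cells are sent into $\langle e_1,\dots,e_{n-1}\rangle$. Finally, $Y(z_{j1})=Y(z_{j2})$ for $j\in J$. A submodule on which $Y$ is injective then contains at most one cell of each chain of $J$, so its image does not contain $e_n$. By Lemmas \ref{stand} and \ref{model}, the corresponding $P$ has no solvent.

There are $(n-1)d$ cells left to place, and they include the pairs $z_{j1},z_{j2}$, $j\in J$. Thus $2|J|\le(n-1)d$, and also $|J|\le d$.

Suppose first that $|J|\le(n-1)\lfloor d/2\rfloor$. Distribute the pairs among the levels $1,\dots,n-1$, keeping each pair together, with at most $\lfloor d/2\rfloor$ pairs on each level and the pair of $j_0$ on level $1$. Fill each level up to $d$ cells with the remaining cells, which belong to the chain $j_0$ or to chains outside $J$, so that the levels are nondecreasing along each chain. Sending the cells of level $i$ to $e_i$ gives $Y$.

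The inequality $|J|\le(n-1)\lfloor d/2\rfloor$ follows from $2|J|\le(n-1)d$ if $d$ is even or $n=2$. It follows from $|J|\le d$ if $d$ is odd and $n\ge4$. So the only remaining case is $n=3$, $d=2c+1$ and $|J|=d$. Then $t=d$ and all the $m_j$ equal $3$. Put
$$a=\prod_{j=1}^c(s-\lambda_j)^2,\qquad b=\prod_{j=c+1}^{2c}(s-\lambda_j)^2.$$
The Wronskian $a'b-ab'$ is nonzero because the characteristic is not $2$. Choose $\lambda_d$ so that $ab(a'b-ab')$ does not vanish at it. Send $z_{j1}$ and $z_{j2}$ to $v_j$, where $v_j=e_1$ for $j\le c$, $v_j=e_2$ for $c<j\le2c$, and $v_d=e_1+e_2$.

By Lemma \ref{stand}, it remains to see that $Y$ is standard of degree $d$ as a map from the span $N$ of these $2d$ cells to $\FF^2$. Let $\omega=\sum_{i<d}\omega_is^i\in\FF[s]^{1\times2}$ satisfy $\sum_i\omega_iY(s^iy)=0$ for all $y\in N$. Then $\omega v_j$ has a double root at $\lambda_j$ for every $j$. The indices $j\le2c$ give $\omega=(\gamma_1a,\gamma_2b)$ with constants $\gamma_1,\gamma_2$, and the index $d$ gives $\gamma_1=\gamma_2=0$. Hence the map $N\to(\FF^2)^d$ is surjective, and therefore bijective.
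\end{proof}

\begin{remark}
For every $d\ge2$, item 2 of Theorem \ref{suff} fails with one elementary divisor of degree $4$, and also with two of degree $3$, all the others having degree $2$. Describe each chain by the levels of its cells, and send level $i$ to $e_i$.
\begin{itemize}
\item For $n=2$, take $(1,1,2,2)$ and $d-2$ chains $(1,2)$. Give the levels the weights $-1,1$.
\item For $n=4$, take $(2,2,4)$, $(1,3,3)$, $d-2$ chains $(2,3)$ and $d-1$ chains $(1,4)$. Give the levels the weights $-2,-1,1,2$.
\end{itemize}
A factorization into linear factors gives submodules $0=M_0\subset\dots\subset M_d=Q$ with $X_k\iota$ bijective on $M_k$. Then $M_k$ has $nk$ cells, at most $ik$ of them on levels $\le i$. So its total weight is non negative, and it is zero only if $M_k$ has $k$ cells on each level. Whole chains have weight zero, and nonempty proper initial segments have negative weight. Therefore each step adds whole chains, with one cell on each level. This is impossible for the first chain of each list.
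\end{remark}

\section{Conclusions and future work}\label{concl}

We have characterized by rank inequalities the invariant factors and column degrees of the right divisors of a polynomial matrix, and of its chains of right divisors (Section \ref{given}). For monic matrices we have determined the divisors guaranteed by the invariant factors, and the lists of degrees that guarantee a solvent (Section \ref{guar}). Three related questions remain open: to prescribe the invariant factors of the divisor and of the quotient at the same time, to treat the finite fields excluded by (\ref{field}), and to find all the lists of degrees that guarantee a factorization into linear factors when $d\ge3$.

\begin{thebibliography}{99}

\bibitem{BGKV} {\sc Bart, H., Gohberg, I., Kaashoek, M.~A., and Van Dooren, P.} Factorizations of transfer functions. {\em SIAM J. Control Optim. 18} (1980), 675--696.

\bibitem{CoPe} {\sc Cohen, N., and Pereira, E.} Spectral data and solvent theory for regular matrix polynomials. arXiv:1312.6420 (2013).

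\bibitem{Ed} {\sc Edmonds, J.} Submodular functions, matroids, and certain polyhedra. In {\em Combinatorial Structures and their Applications}. Gordon and Breach, New York, 1970, 69--87.

\bibitem{Fu} {\sc Fuhrmann, P.~A.} Algebraic system theory: an analyst's point of view. {\em J. Franklin Inst. 301} (1976), 521--540.

\bibitem{GLR} {\sc Gohberg, I., Lancaster, P., and Rodman, L.} {\em Matrix Polynomials}. Academic Press, New York, 1982.

\bibitem{In} {\sc Ingraham, M.~H.} Rational methods in matrix equations. {\em Bull. Amer. Math. Soc. 47} (1941), 61--70.

\bibitem{IKQS} {\sc Ivanyos, G., Karpinski, M., Qiao, Y., and Santha, M.} Generalized Wong sequences and their applications to Edmonds' problems. {\em J. Comput. System Sci. 81} (2015), 1373--1386.

\bibitem{Kai} {\sc Kailath, T.} {\em Linear Systems}. Prentice Hall, Englewood Cliffs, 1980.

\bibitem{Ka} {\sc Kazimirskii, P.~S.} Solution of the problem of separation of a regular factor from a matrix polynomial. {\em Ukr. Mat. Zh. 32}, 4 (1980), 483--498.

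\bibitem{Kr91} {\sc Krupnik, I.~N.} Decomposition of a matrix pencil into linear factors. {\em Math. Notes 49} (1991), 181--185.

\bibitem{Kr92} {\sc Krupnik, I.} Decomposition of a monic matrix polynomial into a product of linear factors. {\em Linear Algebra Appl. 167} (1992), 239--242.

\bibitem{LaRo} {\sc Lancaster, P., and Rodman, L.} {\em Algebraic Riccati Equations}. Oxford University Press, Oxford, 1995.

\bibitem{Lo} {\sc Lopatinskii, Ya.~B.} Factorization of a polynomial matrix. {\em Nauch. Zap. L'vov. Politekhn. Inst. 38}, 2 (1956), 3--7.

\bibitem{Lov} {\sc Lov\'asz, L.} Singular spaces of matrices and their application in combinatorics. {\em Bol. Soc. Brasil. Mat. 20} (1989), 87--99.

\bibitem{MaMe} {\sc Markus, A.~S., and Mereutsa, I.~V.} On some properties of simple $\lambda$-matrices. {\em Mat. Issled. 10}, 3 (1975), 207--213.

\bibitem{Pr} {\sc Prokip, V.~M.} On common unital divisors of matrix polynomials over an arbitrary field. {\em Russian Acad. Sci. Sb. Math. 78} (1994), 427--435.

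\bibitem{Ra} {\sc Rado, R.} A theorem on independence relations. {\em Quart. J. Math. 13} (1942), 83--89.

\bibitem{Rom} {\sc Romaniv, A.} Monic divisors of polynomial matrices over infinite field. {\em Algebra Discrete Math. 12}, 2 (2011), 94--101.

\bibitem{Ros} {\sc Rosenbrock, H.~H.} {\em State-space and Multivariable Theory}. Nelson, London, 1970.

\bibitem{Roth} {\sc Roth, W.~E.} On the unilateral equation in matrices. {\em Trans. Amer. Math. Soc. 32} (1930), 61--80.

\bibitem{Scha} {\sc Schaefer, T.~J.} The complexity of satisfiability problems. In {\em Proc. 10th ACM Symposium on Theory of Computing} (1978), 216--226.

\bibitem{Schr} {\sc Schrijver, A.} A combinatorial algorithm minimizing submodular functions in strongly polynomial time. {\em J. Combin. Theory Ser. B 80} (2000), 346--355.

\bibitem{Sh00} {\sc Shavarovskii, B.~Z.} Factorable polynomial matrices. {\em Math. Notes 68} (2000), 507--518.

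\bibitem{Sh12} {\sc Shavarovskii, B.~Z.} Factorability of polynomial matrices depending on the powers of their elementary divisors. {\em Zh. Vychisl. Mat. Mat. Fiz. 52}, 7 (2012), 1171--1184.

\bibitem{Shc} {\sc Shchedryk, V.} {\em Arithmetic of Matrices over Rings}. Akademperiodyka, Kyiv, 2021; arXiv:2502.10416.

\bibitem{We} {\sc Welsh, D. J.~A.} Generalized versions of Hall's theorem. {\em J. Combin. Theory Ser. B 10} (1971), 95--101.

\end{thebibliography}
\end{document}
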